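\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ringO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Homol}{H}
\newcommand{\Afour}{\mathcal{A}_4}
\newcommand{\Sthree}{\mathcal{S}_3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoreme}[theorem]{Théorème}

\begin{document}

\title[Meridians and the Bianchi groups]{Meridians and the homological torsion\\ of the Bianchi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rahm's theorem that the topology of the
$\ell$--torsion subcomplex of a Bianchi group determines the $\ell$--primary
part of the terms $E^2_{p,q}$, $q\geq 1$, of its equivariant spectral sequence.
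Up to a normal subgroup of order prime to $\ell$, a vertex stabiliser and its
meridians can be read off from the valence of the vertex. A homeomorphism
therefore matches these rows already on the first page, after a subdivision.
The proof needs no torsion subcomplex reduction, and computes neither the
homology of the stabilisers nor the maps between these homology groups.

\medskip\noindent
\textsc{Résumé.}
\textbf{Méridiens et torsion homologique des groupes de Bianchi.}
Nous donnons une preuve courte d'un théorème de Rahm : la topologie du
sous-complexe de $\ell$--torsion d'un groupe de Bianchi détermine la partie
$\ell$--primaire des termes $E^2_{p,q}$, $q\geq 1$, de sa suite spectrale
équivariante. Cette preuve se passe de la réduction des sous-complexes de
torsion et de tout calcul de l'homologie des stabilisateurs.
\end{abstract}

\maketitle

\section{Version française abrégée}

Soit $\ell$ un nombre premier. Nous redémontrons l'énoncé suivant, dû à
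Rahm~\cite{RahmNote}, sur la suite spectrale équivariante qui calcule
l'homologie entière de $\PSL_2(\ringO_{-m})$.

\begin{theoreme}[cf.\ theorem~\ref{main}]
Si deux groupes de Bianchi ont des sous-complexes de $\ell$--torsion
homéomorphes, leurs termes $E^2_{p,q}$ ont des parties $\ell$--primaires
isomorphes pour tout $p$ et tout $q\geq 1$.
\end{theoreme}

Le sous-complexe de $\ell$--torsion est un graphe. Chacune de ses arêtes
orientées porte un \emph{méridien}, la rotation d'angle $2\pi/\ell$ autour de
cette arête. À un sous-groupe distingué d'ordre premier à $\ell$ près, le
stabilisateur d'un sommet, muni des classes de conjugaison de ses méridiens, ne
dépend que de la valence (lemme~\ref{local}). La partie $\ell$--primaire des
lignes $q\geq1$ de la première page se lit donc sur le graphe
(proposition~\ref{row}). Pour conclure, on subdivise afin de transformer
l'homéomorphisme en un isomorphisme de graphes, ce qui laisse la deuxième page
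inchangée.

\section{Introduction}

This note concerns the way in which the rotations in a Bianchi group contribute
to its homology. Let $m$ be a square-free positive integer, let $\ringO_{-m}$ be
the ring of integers of $\mathbb{Q}(\sqrt{-m})$, and let
$\Gamma=\PSL_2(\ringO_{-m})$ be the corresponding \emph{Bianchi group}. It acts
properly and faithfully on hyperbolic three-space $X$ by orientation-preserving
isometries. We give $X$ a locally finite $\Gamma$--invariant CW structure in
which the stabiliser $\Gamma_\sigma$ of each cell $\sigma$ fixes $\sigma$
pointwise. An example is the refined cell complex of~\cite{RahmNote}, with the
cells that run into a cusp cut into compact ones. The number of orbits of cells
may be infinite.

\subsection*{Group homology}
Homology has integer coefficients unless others are shown. The action yields the
equivariant spectral sequence \cite[VII.7]{Brown}
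\[
E^1_{p,q}=\bigoplus_{\sigma\in\Gamma\backslash X,\ \dim\sigma=p}
\Homol_q(\Gamma_\sigma)\ \Longrightarrow\ \Homol_{p+q}(\Gamma).
\]
Fix a prime $\ell$, and let the index $(\ell)$ denote the $\ell$--primary part.
The \emph{$\ell$--torsion subcomplex} $T\subset\Gamma\backslash X$ is the image
of the cells fixed by some element of order~$\ell$. We prove the main theorem
of~\cite{RahmNote}, which is theorem~2.2 there.

\begin{theorem}[Rahm]\label{main}
Let $\Gamma$ and $\Gamma'$ be Bianchi groups whose $\ell$--torsion subcomplexes
$T$ and $T'$ are homeomorphic. Then
\[
E^2_{p,q}(\Gamma)_{(\ell)}\cong E^2_{p,q}(\Gamma')_{(\ell)}
\qquad\text{for all $p$ and all $q\geq1$.}
\]
\end{theorem}

Rahm's proof is written out in~\cite{RahmTorsion}. It studies the rotation axes
and their normalisers in each type of stabiliser. It then uses the homology of
the finite subgroups and the maps induced by their inclusions
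(see~\cite{SchwermerVogtmann}) to analyse $d^1$ at each of the primes $2$
and~$3$. Finally, it reduces $T$ by merging edges, and checks that each merger
preserves the second page. This reduction has been developed into a general
method for Farrell cohomology~\cite{RahmAccessing}, and adapted to
$\mathrm{SL}_2$ in~\cite{BerkoveRahm}; see the survey~\cite{RahmSurvey}.

We compare the stabilisers themselves, before taking homology. Once they are
marked by their meridians, they turn out to be determined at $\ell$ by the
graph~$T$. We then refine $T$ and $T'$ until they are the same graph, at which
point the two differentials are given by the same formula. So there is no need
to know what that formula evaluates to, and all rows and both primes are
treated together.

Several ingredients are borrowed. The valences found in lemma~\ref{local} are
those of \cite[lemma~2.4]{RahmNote}; we derive them from the classical count of
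the poles of a rotation group \cite[appendix~A]{Weyl}. That bivalent vertices
are homologically harmless is the observation behind Rahm's reduction, and
dividing out normal subgroups with trivial mod~$\ell$ homology is part of his
Condition~B$'$ in~\cite{RahmAccessing}. Meridians are a standard tool for the
first homology of $3$--orbifolds, as in~\cite{LLR}.

Besides the spectral sequence, we use two textbook facts about finite groups
$G$, in degrees $q\geq1$.
\begin{itemize}
\item[(H1)] The order of $G$ annihilates $\Homol_q(G)$, and inner automorphisms
act trivially on $\Homol_q(G)$ \cite[III.10.2, II.6.2]{Brown}.
\item[(H2)] A surjection $G\to M$ whose kernel has order prime to $\ell$ induces
an isomorphism $\Homol_q(G)_{(\ell)}\to\Homol_q(M)_{(\ell)}$. Indeed, by (H1)
the Hochschild/Serre spectral sequence \cite[VII.6.3]{Brown} with coefficients
localised at $\ell$ is concentrated in its bottom row.
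\end{itemize}

\section{Proof of the theorem}

\subsection*{Meridians}
A non-trivial element of $\Gamma$ with a fixed point in $X$ is a rotation about
a geodesic line, through some angle $\theta$. Its trace $\pm2\cos(\theta/2)$
lies in $\ringO_{-m}\cap\mathbb{R}=\Z$, so its order is $2$ or~$3$. For
$\ell>3$ the theorem is thus trivial by (H1), and we assume $\ell\in\{2,3\}$.
An element that fixes an interior point of a cell fixes the whole cell. Hence
the rotation axes are subcomplexes, cells of dimension at least $2$ have trivial
stabiliser, and edge stabilisers are cyclic of order at most~$3$. So $T$ is a
locally finite graph, possibly with loops and multiple edges.

Call an oriented edge an \emph{arrow}, and write $\bar a$ for the reverse of an
arrow~$a$. The \emph{valence} of a vertex is the number of arrows leaving it.
For an arrow $\alpha$ of $X$ with stabiliser of order $\ell$, let
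$r(\alpha)\in\Gamma$ be the right-handed rotation through $2\pi/\ell$
about~$\alpha$. As $\Gamma$ preserves the orientation of~$X$,
\begin{equation}\label{rotation}
r(\gamma\alpha)=\gamma\, r(\alpha)\,\gamma^{-1}\quad(\gamma\in\Gamma),
\qquad r(\bar\alpha)=r(\alpha)^{-1}.
\end{equation}

For each vertex $v$ of $T$, choose a lift $x_v\in X$ and let $G_v$ be its
stabiliser. A \emph{pole} of $G_v$ is a unit tangent vector at $x_v$ with
non-trivial stabiliser; its \emph{order} is the order of this stabiliser. Since
the axes are subcomplexes and no edge is reversed by $\Gamma$, the arrows of $T$
leaving $v$ correspond bijectively to the $G_v$--orbits of poles of
order~$\ell$. The \emph{meridians} of such an arrow $a$ are the rotations
$r(\alpha)$, where $\alpha$ runs through the lifts of $a$ leaving~$x_v$.
By~\eqref{rotation}, they form one conjugacy class in~$G_v$. Because
$\ell\leq3$, an element of order $\ell$ rotates through $\pm2\pi/\ell$. Thus
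\begin{equation}\label{every}
\text{every element of order $\ell$ in $G_v$ is a meridian of an arrow
leaving $v$.}
\end{equation}

Write $\Z/\ell=\langle t\rangle$ multiplicatively. We fix once and for all the
following model groups $M_k$, each with $k$ marked elements
$\mu_1,\dots,\mu_k$:
\[
\begin{array}{c|l|l}
k & M_k & \text{marked elements}\\ \hline
1 & \Afour \text{ if } \ell=2,\quad \Sthree \text{ if } \ell=3
  & \text{one element of order } \ell\\
2 & \Z/\ell & t,\ t^{-1}\\
3 & \Z/2\times\Z/2 \quad(\text{only if } \ell=2) & \text{the three involutions.}
\end{array}
\]

\begin{lemma}\label{local}
Let $a_1,\dots,a_k$ be the arrows leaving a vertex $v$ of $T$, in any order.
Then $k$ is one of the values listed above, and there is a surjection
$\varphi_v\colon G_v\to M_k$, with kernel of order prime to $\ell$, which sends
the meridians of each $a_i$ to conjugates of~$\mu_i$.
\end{lemma}

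\begin{proof}
Let $N=|G_v|$, and let $n_j\in\{2,3\}$ be the order of the poles in the $j$-th
orbit of poles. Each non-trivial element fixes two poles, so
$2(N-1)=\sum_j (N/n_j)(n_j-1)$, that is,
\[
\sum_j\Bigl(1-\frac1{n_j}\Bigr)=2-\frac2N .
\]
The right side lies in $[1,2)$, so there are two or three orbits. The tuples
$(2,3)$ and $(3,3,3)$ give no integer~$N$. Each of the other five gives an order
$N$ for which only one group has no element of order greater than~$3$:
\[
\begin{array}{c|ccccc}
(n_j) & (2,2) & (3,3) & (2,2,2) & (2,2,3) & (2,3,3)\\ \hline
N & 2 & 3 & 4 & 6 & 12\\
G_v & \Z/2 & \Z/3 & \Z/2\times\Z/2 & \Sthree & \Afour .
\end{array}
\]
The valence $k$ is the number of entries $n_j$ equal to~$\ell$.

If $k=1$, then $G_v\cong M_1$. Any isomorphism will do, since all elements of
order $\ell$ are conjugate by~\eqref{every}.

If $k=3$, then $\ell=2$ and $G_v\cong M_3$. Each arrow has a single meridian, so
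by~\eqref{every} the three meridians are the three involutions. Every
permutation of these extends to an automorphism, which gives~$\varphi_v$.

If $k=2$, then $G_v$ is $\Z/\ell$, or $\Sthree$ with $\ell=2$, or $\Afour$ with
$\ell=3$. Its abelianisation is a surjection onto $\Z/\ell$ with kernel of order
$1$, $3$ or $4$ respectively, which is prime to~$\ell$. This surjection takes
one non-trivial value on the meridians of each arrow. By~\eqref{every} the
inverse of a meridian is again a meridian, so the two values are $t$
and~$t^{-1}$. We compose with inversion if they come in the wrong order.
\end{proof}

\subsection*{The first page}
Let $q\geq1$. For an element $g$ of order $\ell$ in a finite group $G$, let
\[
[g]\colon \Homol_q(\Z/\ell)\longrightarrow \Homol_q(G)_{(\ell)}
\]
be the map induced by $t\mapsto g$. By (H1), it depends only on the conjugacy
class of~$g$.

Orient the edges of $T$, and number the arrows leaving each vertex. For a vertex
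$v$ of valence $k$, put $M_v=M_k$; for the $i$-th arrow $a$ leaving $v$, put
$\mu_a=\mu_i\in M_v$. Define a complex $C_q(T)$, in degrees $1$ and $0$, by
\[
\bigoplus_{\text{edges } e}\Homol_q(\Z/\ell)\ \xrightarrow{\ \partial\ }
\bigoplus_{\text{vertices } v}\Homol_q(M_v)_{(\ell)},
\qquad \partial=[\mu_{\bar e}^{-1}]-[\mu_e]\ \text{ on the summand of } e .
\]
This complex is built from the oriented and numbered graph alone, with no
reference to~$\Gamma$.

\begin{proposition}\label{row}
For all $q\geq1$, and for any choice of orientations and numberings, the
$\ell$--primary part of the row $(E^1_{*,q},d^1)$ is isomorphic to $C_q(T)$.
\end{proposition}

\begin{proof}
By (H1), only the cells of $T$ contribute. Lift each oriented edge $e$ to an
arrow $\alpha$ of $X$, and identify $\Z/\ell$ with $\Gamma_\alpha$ by
$t\mapsto r(\alpha)$. On the summand of $e$, the differential $d^1$ is the map
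induced by inclusion into the stabiliser of the terminus of $\alpha$, minus that
for its origin, each followed by conjugation into the chosen group $G_v$
\cite[VII.8]{Brown}. By~\eqref{rotation}, the generator $t$ goes at the origin
to a meridian $g_e$ of $e$, and at the terminus to the inverse of a meridian
$g_{\bar e}$ of~$\bar e$. Hence $d^1=[g_{\bar e}^{-1}]-[g_e]$ on this summand.
By (H2), the maps $\varphi_v$ of lemma~\ref{local} induce isomorphisms
$\Homol_q(G_v)_{(\ell)}\to\Homol_q(M_v)_{(\ell)}$, and these turn $d^1$
into~$\partial$.
\end{proof}

\subsection*{Homeomorphisms}
\begin{proof}[Proof of theorem~\ref{main}]
Let $q\geq1$. The row $E^1_{*,q}$ consists of torsion groups, so
$(E^2_{*,q})_{(\ell)}$ is the homology of its $\ell$--primary part.

This homology does not change if we cut each edge of $T$ into finitely many
pieces, and subdivide $X$ accordingly. Indeed, let $e$ be cut into $n$ pieces
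and put $A=\Homol_q(\Gamma_e)$. The new cells in $e$ all have
stabiliser~$\Gamma_e$. The diagonal maps $A\to A^n$ embed the old row in the new
one, and the quotient is the direct sum, over the edges, of the complexes
\[
A^n/A\longrightarrow A^{n-1},\qquad
(c_1,\dots,c_n)\longmapsto(c_1-c_2,\dots,c_{n-1}-c_n),
\]
which are acyclic.

Now let $h\colon T\to T'$ be a homeomorphism. The vertex sets $V$ and $V'$ are
closed and discrete, so $h^{-1}(V')$ and $h(V)$ meet each edge in finitely many
points. Add these points as vertices. Then $h$ maps the vertex set onto the
vertex set, hence open edges onto open edges, and is an isomorphism of graphs.
Choose orientations and numberings on $T$, and carry them to $T'$ by~$h$. Then
$h$ identifies $C_q(T)$ with $C_q(T')$, and proposition~\ref{row} gives the
theorem.
\end{proof}

\section{Complements}

\subsection*{The 3--torsion}
The complex $C_q(T)$ is also easy to evaluate. For $\ell=3$, lemma~\ref{local}
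shows that $T$ is a $1$--manifold, possibly with boundary. Orient each component
coherently, and at each bivalent vertex list the positively oriented arrow
first. All the maps into bivalent vertices are then the identity. The group
$\Homol_q(\Z/3)$ vanishes for even $q>0$; for $q=2j-1$ it is $\Z/3$, and
inversion acts on it by $(-1)^j$. The coinvariants of inversion are
$\Homol_q(\Sthree)_{(3)}$. So $C_q(T)$ is zero or an ordinary cellular chain
complex, and for $q\geq1$,
\[
(E^2_{p,q})_{(3)}\cong
\begin{cases}
\Homol_p(T,\partial T;\F_3), & q\equiv1 \bmod 4,\\
\Homol_p(T;\F_3), & q\equiv3 \bmod 4,\\
0, & q \text{ even}.
\end{cases}
\]
In total degrees $n\geq3$, a circle thus contributes one $\Z/3$ for every $n$,
and a segment contributes one for every $n\equiv2,3 \bmod 4$. This agrees with
the Poincar\'e series tabulated in \cite[figure~1]{RahmNote}.

\subsection*{Cusps and subgroups}
The proof does not require $T$ to be compact, so it covers $m=1$ and $m=3$,
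where some rotation axes run into the cusp. For class number greater than one,
computations often adjoin certain cusps to $X$ as extra
vertices~\cite{RahmTorsion}. Their stabilisers are isomorphic to $\Z^2$, so the
edges ending there have trivial stabiliser. In the rows $q\geq1$ these vertices
only add free abelian direct summands, and the $\ell$--primary torsion is
unaffected. Lastly, arithmetic entered the proof only through the bound $3$ on
the orders of rotations. Theorem~\ref{main} therefore holds, with the same
proof, for any two subgroups of Bianchi groups.

\end{document}
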